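\documentclass[aps,pra,twocolumn,amsmath,amssymb]{revtex4}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}

\begin{document}

\title{Exact and complete wave-particle duality for all coherence measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The known measure-independent relation of wave-particle duality involves only the prior path probabilities, so it misses what a path detector has learned. We show that one state can be converted into another by a strictly incoherent operation if and only if the records of their purifying detectors can be converted in the opposite direction. This gives every coherence measure an optimal particle measure, and a duality relation that is an equality for all pure quanton-detector states. A convex particle measure with this property exists exactly when the coherence quantifier is strongly monotone, which settles a question of Bai and Du in the presence of detectors. Taken together, the relations characterize the possible pairs of a quanton state and a processed detector record. We also bound every coherence measure by the success and failure probabilities of path discrimination. For the $l_1$-norm and the robustness of coherence the bound is attained for arbitrary path probabilities.
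\end{abstract}

\maketitle

\textit{Introduction.} A quanton in an interferometer loses its ability to interfere as its path becomes knowable. For two paths, this wave-particle duality (WPD) is expressed by
\begin{equation}
D^2+V^2\leq 1, \tag{1}
\end{equation}
where $V$ is the fringe visibility \cite{Wootters,Greenberger,Englert}. There are two readings of $D$. For Greenberger and Yasin it is the predictability, which depends only on the path probabilities. For Englert it is the distinguishability, which also counts the information held by a detector. The second reading is stronger, and it makes (1) an equality for every pure state of quanton and detector.

For $d$ paths, visibility is usually replaced by a coherence measure \cite{Baumgratz}. Many relations have been found in this way, each for a particular measure \cite{Bera,Bagan16,Bagan18,Bagan20,Melo,Acalapati}; see \cite{Review} for a review. Tsui and Kim treated all convex roof measures at once \cite{Kim}, and Bai and Du treated all coherence measures \cite{BaiDu}. Both general results concern predictability. Tsui and Kim asked for a version with detectors, and Bai and Du asked what happens without strong monotonicity.

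In this paper we establish the measure-independent counterpart of Englert's reading and answer both questions within it. We prove that the resulting relations are optimal one by one and complete as a family. We then derive explicit bounds, which are strictly stronger than those of \cite{Bagan18,Bagan20} when some path is weakly populated.

\vspace{0.1in}
\textit{Wave-particle duality.} Fix $d\geq2$ paths $\{\ket i\}_{i=1}^d$. The detector may have any finite dimension, and the joint state $\tau$ of quanton and detector may be mixed. Interference is governed by $\rho_\tau=\Tr_{det}\tau$. Path information is contained in the \emph{record}
\begin{equation}
\omega(\tau)=(\omega_1,\ldots,\omega_d),\qquad \omega_i=\langle i|\tau|i\rangle. \tag{2}
\end{equation}
Here $p_i=\Tr\omega_i$ is the probability of path $i$, and $\omega_i/p_i$ is the corresponding detector state. Any $d$ positive operators of total trace one form a record. For $\ket\Psi=\sum_i\ket i\ket{v_i}$ we have $\omega_i=\proj{v_i}$.

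A probability vector is a record with a one-dimensional detector. We write $e=(1,0,\ldots,0)$ and $u=(1/d,\ldots,1/d)$. A permutation $\pi$ acts on records by $(\pi\omega)_{\pi(i)}=\omega_i$, and on paths by $U_\pi\ket i=\ket{\pi(i)}$.

An observer gains no path information by acting on the detector, renaming the paths according to the outcome, and forgetting that outcome. Such a \emph{processing} consists of finitely many completely positive maps $\Lambda_k$, whose sum is a channel, and permutations $\pi_k$. Its branches and its output are
\begin{equation}
r_k\omega^k=\pi_k\Lambda_k(\omega),\qquad \omega'=\sum_kr_k\omega^k, \tag{3}
\end{equation}
where $\Lambda_k$ acts on each entry and $r_k$ is the probability of outcome $k$. Branches of probability zero are omitted throughout. We write $\omega\to\omega'$. This transitive relation is the conditional majorization of Gour et al.\ \cite{Gour}. We use three elementary facts.

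(F1) $e\to\omega\to u$ for every $\omega$. For the first arrow, draw $k$ with probability $p_k$, prepare $\omega_k/p_k$, and exchange the labels $1$ and $k$. For the second, discard the detector and permute uniformly at random.

(F2) For probability vectors, $x\to y$ says that $y$ is a mixture of permutations of $x$. This is equivalent to the majorization $x\succ y$: for each $k$, the $k$ largest entries of $x$ sum to at least those of $y$ \cite{Marshall}.

(F3) Let $\omega^\rho$ be the record of a purification of $\rho$. Then $\omega^\rho\to\omega(\tau)$ whenever $\rho_\tau=\rho$, because every extension of $\rho$ is obtained from a purification by a channel on the detector. In particular, the choice of purification will not matter.

\vspace{0.1in}
\textit{Coherence resource theory.} States that are diagonal in the path basis are called incoherent. A strictly incoherent operation (SIO) \cite{Winter,Yadin} has Kraus operators
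\begin{equation}
K_l=U_{\pi_l}A_l,\qquad \sum_lA_l^\dag A_l=I, \tag{4}
\end{equation}
with every $A_l$ diagonal. Put $r_l\rho_l=K_l\rho K_l^\dag$ with $\Tr\rho_l=1$. For a nonnegative vector $x$, put $\ket{\sqrt x}=\sum_i\sqrt{x_i}\ket i$ and $|x|=\sum_ix_i$. The postulates of \cite{Baumgratz}, normalized and imposed for SIOs, are as follows.

(C1) $C\geq0$, $C$ vanishes on incoherent states, and $C(\proj{\sqrt u})=1$.

(C2a) $C(\sum_lr_l\rho_l)\leq C(\rho)$ for every SIO.

(C2b) $\sum_lr_lC(\rho_l)\leq C(\rho)$ for every SIO.

(C3) $C$ is convex.

We call $C$ a \emph{coherence monotone} if it obeys (C1) and (C2a), and a \emph{coherence measure} if it obeys all four. Every SIO is an incoherent operation, so all normalized measures in the sense of \cite{Baumgratz} are included. We shall refer to the $l_1$-norm $\mathcal C_{l_1}(\rho)=\sum_{i\neq j}|\rho_{ij}|/(d-1)$, the relative entropy $\mathcal C_{Re}(\rho)=[H(p)-S(\rho)]/\log d$, and the robustness $\mathcal C_R$ \cite{Piani}. Here $p$ is the diagonal of $\rho$, logarithms are binary, and $(d-1)\mathcal C_R(\rho)$ is the least $t$ such that $\rho\leq(1+t)\delta$ for an incoherent state $\delta$.

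The values of $C$ on pure states are collected in
\begin{equation}
f(x)=|x|\,C\big(\proj{\sqrt x}/|x|\big),\qquad f(0)=0. \tag{5}
\end{equation}
In this notation the relation of Bai and Du \cite{BaiDu} is
\begin{equation}
C(\rho)+[1-f(p)]\leq1. \tag{6}
\end{equation}

\vspace{0.1in}
\textit{Coherence and path information.} The particle term of (6) vanishes in a balanced interferometer, even if the detector identifies the path with certainty. Relations that do respond to the detector are known for special measures. Bera et al.\ compared the $l_1$-norm with unambiguous discrimination \cite{Bera}. Bagan et al.\ compared it with minimum-error discrimination \cite{Bagan16}, and later found the exact trade-off when the path probabilities are left free \cite{Bagan18}. Entropic relations appear in \cite{Coles16,Bagan20,Melo}.

For a pure joint state, $\rho$ is the transposed Gram matrix of the vectors $\ket{v_i}$, so its coherence is a property of the detector ensemble \cite{Yuan}. The relative entropy of coherence is then a conditional entropy of the path \cite{Coles12}, and the geometric coherence is the minimum error probability \cite{Xiong}. We shall see that these identities are instances of one correspondence, which covers every measure and extends to mixed detectors.

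\vspace{0.1in}
\textit{Measures of the particle feature.} For a function $D$ on records, consider the following requirements.

(P1) $D(e)=1$ and $D(u)=0$.

(P2a) $D(\omega')\leq D(\omega)$ whenever $\omega\to\omega'$.

(P2b) $\sum_kr_kD(\omega^k)\leq D(\omega)$ for every processing.

(P3) $D$ is convex on the records of each detector.

We call $D$ a \emph{particle monotone} if it obeys (P1) and (P2a). It is then permutation invariant and takes values in $[0,1]$. It equals $1$ if the $\omega_i$ are mutually orthogonal, since then $\omega\to e$. It equals $0$ if they are all equal, since then $u\to\omega$. With (P3), its restriction to probability vectors meets the criteria for the particle feature used in \cite{Durr,BaiDu}.

A particle monotone $D$ is a \emph{dual} of $C$ if
\begin{equation}
C(\rho_\tau)+D(\omega(\tau))\leq1 \tag{7}
\end{equation}
for all joint states, with equality for all pure joint states. By (F3) and (P2a), the equality already implies the inequality. Of course, the equality prescribes $D$ on the records $\omega^\rho$. The issue is whether these values belong to a function that behaves as path information should.

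Our candidates are
\begin{align}
D^0_C(\omega)&=1-\sup\{C(\sigma):\omega^\sigma\to\omega\}, \tag{8}\\
D_C(\omega)&=\inf\sum_at_aD^0_C(\omega^a), \tag{9}
\end{align}
where the infimum is over finite convex decompositions $\omega=\sum_at_a\omega^a$. Definition (8) follows the method of Gour and Tomamichel for extending a monotone to a larger domain \cite{Tomamichel}.

\vspace{0.1in}
\textit{Results.} We begin with a form of WPD that involves no measure at all.

\vspace{0.1in}
\textbf{Theorem 1.} {\it A state $\rho$ can be converted into a state $\sigma$ by an SIO if and only if $\omega^\sigma\to\omega^\rho$.}
\vspace{0.1in}

\textbf{Proof.} Let $\ket\Psi=\sum_i\ket i\ket{v_i}$ purify $\rho$. For an SIO (4), put $\sqrt{r_l}\ket{\Psi_l}=(K_l\otimes I)\ket\Psi$, so that $\Psi_l$ purifies $\rho_l$. Let $a_{li}$ be the diagonal entries of $A_l$. Entry $\pi_l(i)$ of $r_l\omega(\Psi_l)$ is $|a_{li}|^2\proj{v_i}$. Since $\sum_l|a_{li}|^2=1$,
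\begin{equation}
\omega(\Psi)=\sum_lr_l\,\pi_l^{-1}\omega(\Psi_l). \tag{10}
\end{equation}
Suppose the SIO outputs $\sigma$. Then $\tau=\sum_lr_l\proj{\Psi_l}\otimes\proj l$, with $l$ stored in the detector, has $\rho_\tau=\sigma$. Thus $\omega^\sigma\to\omega(\tau)$ by (F3). Reading $l$, applying $\pi_l^{-1}$ and discarding $l$ gives $\omega(\tau)\to\omega(\Psi)$ by (10).

Conversely, let $\ket\Phi$ purify $\sigma$, and let a processing send $\omega(\Phi)$ to $\omega(\Psi)$. After splitting branches, we may assume that each $\Lambda_k$ has a single Kraus operator $L_k$. Write $(U_{\pi_k}\otimes L_k)\ket\Phi=\sum_i\ket i\ket{w_{ki}}$. The hypothesis says that
\[
\sum_k\proj{w_{ki}}=\proj{v_i}\quad\text{for every }i.
\]
The right side has rank at most one. Hence $\ket{w_{ki}}=a_{ki}\ket{v_i}$ with $\sum_k|a_{ki}|^2=1$, where any such numbers may be chosen if $v_i=0$. With $A_k=\sum_ia_{ki}\proj i$ we obtain
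\[
(I\otimes L_k)\ket\Phi=(U_{\pi_k}^\dag A_k\otimes I)\ket\Psi .
\]
Trace out the detector and sum over $k$. Since $\sum_kL_k^\dag L_k=I$, this gives $\sigma=\sum_kU_{\pi_k}^\dag A_k\rho A_k^\dag U_{\pi_k}$, which is an SIO applied to $\rho$. $\square$
\vspace{0.1in}

For pure $\rho$ and $\sigma$, Theorem 1 is the majorization criterion of \cite{Du,Winter}. Its analogue without permutations is the Gram matrix criterion for transforming sets of pure states \cite{Chefles}. Our main result transfers Theorem 1 from states to measures.

\vspace{0.1in}
\textbf{Theorem 2.} {\it Every particle monotone is a dual of exactly one coherence monotone. Conversely, let $C$ be a coherence monotone.

(a) $D_C^0$ is a dual of $C$.

(b) $C$ has a dual obeying (P2b) if and only if it obeys (C3).

(c) $C$ has a dual obeying (P3) if and only if it obeys (C2b).

(d) If $C$ is a coherence measure, then $D_C$ obeys (P1), (P2a), (P2b) and (P3), and
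\begin{equation}
C(\rho_\tau)+D_C(\omega(\tau))\leq1, \tag{11}
\end{equation}
with equality for every pure $\tau$. Any convex function on records that satisfies inequality (7) for all $\tau$ is at most $D_C$.}
\vspace{0.1in}

\textbf{Proof.} Given a particle monotone $D$, the only possible choice is $C(\rho)=1-D(\omega^\rho)$. An incoherent state has a record with orthogonal entries, and $\ket{\sqrt u}$ has record $u$. Hence (C1) holds, and (C2a) follows from Theorem 1.

(a) The set in (8) is nonempty by (F1), because $e$ is the record of $\ket1$. Transitivity gives (P2a). By Theorem 1, the states $\sigma$ with $\omega^\sigma\to\omega^\rho$ are those obtainable from $\rho$ by SIOs. Therefore $D_C^0(\omega^\rho)=1-C(\rho)$. Taking $\rho=\proj1$ and $\rho=\proj{\sqrt u}$ gives (P1).

(b) Let $D$ be a dual obeying (P2b), and let $\rho=\sum_kr_k\rho_k$. Choose purifications $\Psi_k$ of $\rho_k$, and put $\tau=\sum_kr_k\proj{\Psi_k}\otimes\proj k$. Reading $k$ gives
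\[
1-C(\rho)\geq D(\omega(\tau))\geq\sum_kr_k[1-C(\rho_k)],
\]
which is (C3).

Conversely, assume (C3), and consider a processing (3) of $\omega$. Let $\Phi$ purify a state $\sigma$, and suppose that $\omega(\Phi)\to\omega$ through maps $\Gamma_a$ and permutations $\pi'_a$. Define joint states $\tau_k$ by
\[
r_k\tau_k=\sum_a(\mathrm{id}\otimes\Lambda_k\Gamma_a)(\proj\Phi)\otimes\proj a .
\]
Their quanton states $\sigma_k$ satisfy $\sum_kr_k\sigma_k=\sigma$. Reading $a$, applying $\pi_k\pi'_a$ and discarding $a$ turns $\omega(\tau_k)$ into $\omega^k$. So $\omega^{\sigma_k}\to\omega^k$ by (F3), and
\[
C(\sigma)\leq\sum_kr_kC(\sigma_k)\leq1-\sum_kr_kD_C^0(\omega^k).
\]
Taking the supremum over $\sigma$ proves (P2b) for $D_C^0$.

(c) Applying a convex dual to (10) gives $1-C(\rho)\leq\sum_lr_l[1-C(\rho_l)]$, which is (C2b).

Conversely, assume (C2b). The function $D_C$ is convex by construction. It inherits (P2a) from $D_C^0$ because processings are linear. Let $\ket\Psi=\sum_i\ket i\ket{v_i}$ purify $\rho$, and let $\omega(\Psi)=\sum_at_a\omega^a$. By the rank argument used above, $t_a\omega_i^a=c_{ai}\proj{v_i}$ with $c_{ai}\geq0$ and $\sum_ac_{ai}=1$. The operators $A_a=\sum_i\sqrt{c_{ai}}\proj i$ form an SIO, and $\omega^a$ is the record of a purification of $\rho_a=A_a\rho A_a/t_a$. Hence
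\[
\sum_at_aD_C^0(\omega^a)=1-\sum_at_aC(\rho_a)\geq1-C(\rho).
\]
The trivial decomposition attains equality. Thus $D_C(\omega^\rho)=1-C(\rho)$, which also gives (P1), and $D_C$ is a convex dual.

(d) It remains to prove (P2b) and maximality. Let $\omega=\sum_at_a\omega^a$, and let the processing (3) split $\omega^a$ into branches $\omega^{ak}$ with probabilities $r_{k|a}$. Then $r_k\omega^k=\sum_at_ar_{k|a}\omega^{ak}$. By (9) and the proof of (b),
\begin{align*}
\sum_kr_kD_C(\omega^k)&\leq\sum_{a,k}t_ar_{k|a}D^0_C(\omega^{ak})\\
&\leq\sum_at_aD_C^0(\omega^a).
\end{align*}
The infimum over decompositions gives (P2b).

Finally, let $G$ be convex and satisfy inequality (7). Suppose that $\Phi$ purifies $\sigma$ and that $\omega(\Phi)\to\omega$ through $(\Lambda_k,\pi_k)$. Applying $\Lambda_k$ to the detector and $U_{\pi_k}$ to the quanton produces a joint state $\tau_k$ with some probability $r_k$. We have $\omega=\sum_kr_k\omega(\tau_k)$ and $\sigma=\sum_kr_kU_{\pi_k}^\dag\rho_{\tau_k}U_{\pi_k}$. Since $C$ is convex and permutation invariant,
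\[
G(\omega)\leq1-\sum_kr_kC(\rho_{\tau_k})\leq1-C(\sigma).
\]
Thus $G\leq D_C^0$, and convexity of $G$ gives $G\leq D_C$. $\square$
\vspace{0.1in}

Relation (11) contains (6). Indeed, $p$ is the record of $\ket{\sqrt p}$, and discarding the detector gives $D_C(\omega)\geq D_C(p)=1-f(p)$. For pure joint states, (11) is strictly stronger whenever (6) is not saturated.

The measure $D_C$ is also explicit for commuting detector states. If $\omega_i=\sum_kx^k_i\proj k$, then (P2b) and (P3) give opposite inequalities, so
\begin{equation}
D_C(\omega)=1-\sum_kf(x^k). \tag{12}
\end{equation}

Parts (b) and (c) show that WPD exchanges convexity and strong monotonicity. This answers the question of \cite{BaiDu} about quantifiers that obey only (C1), (C2a) and (C3). They always induce a duality relation saturated by all pure joint states, with a particle term obeying (P1), (P2a) and (P2b). That term can be made convex precisely when (C2b) holds for SIOs.

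A triality with detectors, as sought in \cite{Kim}, follows for every coherence measure:
\begin{equation}
C(\rho_\tau)+D_C(\omega(\tau))+M_C(\tau)=1. \tag{13}
\end{equation}
The function $M_C$ defined by (13) is nonnegative and concave by Theorem 2. It vanishes on pure joint states and equals $1$ on the maximally mixed one. The mixedness $f(p)-C(\rho)$ of \cite{BaiDu} therefore splits into two nonnegative parts, namely $M_C(\tau)$ and the information $D_C(\omega)-D_C(p)$ gained by the detector.

We next show that the relations (11) leave no further constraint on a quanton state and a processed record.

\vspace{0.1in}
\textbf{Theorem 3.} {\it For a state $\rho$ and a record $\omega$, the following are equivalent.

(i) Some joint state $\tau$ has $\rho_\tau=\rho$ and $\omega(\tau)\to\omega$.

(ii) $C(\rho)+D_C(\omega)\leq1$ for every coherence measure $C$.}
\vspace{0.1in}

\textbf{Proof.} Statement (i) implies (ii) by (11) and (P2a). For the converse we use a separation argument of the kind familiar in resource theories \cite{Takagi}. Let $B$ be the detector space of $\omega$. For any record $\zeta$, let $\mathcal R(\zeta)$ be the set of records $\xi$ on $B$ with $\zeta\to\xi$. Branches with the same permutation can be merged. Hence $\mathcal R(\zeta)$ is a linear image of the set of instruments with $d!$ outcomes, and it is compact and convex.

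If (i) fails, then $\omega\notin\mathcal R(\omega^\rho)$. So there are Hermitian operators $X_i$ with $\sum_i\Tr(X_i\omega_i)>G(\omega^\rho)$, where
\[
G(\zeta)=\max_{\xi\in\mathcal R(\zeta)}\sum_i\Tr(X_i\xi_i).
\]
The function $G$ is convex, being a maximum over processings of linear functions of $\zeta$. It obeys (P2a) by transitivity. It obeys (P2b) because each branch of a processing can be followed by the optimal processing for that branch. Moreover, $G(e)\geq G(\omega)>G(\omega^\rho)\geq G(u)$ by (F1).

Therefore $D=[G-G(u)]/[G(e)-G(u)]$ obeys all four requirements. By Theorem 2, it is a dual of a coherence measure $C$, and $D\leq D_C$. It follows that
\[
C(\rho)+D_C(\omega)\geq1-D(\omega^\rho)+D(\omega)>1,
\]
so (ii) fails. $\square$
\vspace{0.1in}

We now express the duality through observed probabilities. Order the paths so that $p_1\geq\cdots\geq p_d$, and assume $p_2>0$. A measurement on the detector either names a path or fails. We say that a joint state has \emph{type} $(p,s,q)$ if its path probabilities are $p$ and some measurement fails with probability $q$ and names the right path with probability at least $s$. Here $0\leq s\leq1-q$. Define
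\begin{equation}
F(p,s,q)=\sup\,[f(m)+f(b)], \tag{14}
\end{equation}
where $m$ and $b$ range over nonnegative, nonincreasing vectors with
\begin{equation}
|m|=1-q,\quad |b|=q,\quad m_1\geq s,\quad m+b\succ p. \tag{15}
\end{equation}
This involves only the pure-state function $f$ and linear constraints.

Two vectors will give closed forms. For $p_1\leq s\leq1$ and $0\leq q\leq 1$, put
\begin{align}
\mu&=(s,\min\{p_2,\theta\},\ldots,\min\{p_d,\theta\}), \tag{16}\\
\beta&=(\min\{p_1,\vartheta\},\ldots,\min\{p_d,\vartheta\}), \tag{17}
\end{align}
where $\theta\in[0,p_2]$ and $\vartheta\in[0,p_1]$ are fixed by $|\mu|=1$ and $|\beta|=q$. The vector $\mu$ and its extremal role in classical guessing come from the sharp Fano inequality of Ho and Verd\'u \cite{Ho}; see also \cite{Sakai}. The last condition of (15) is the averaged majorization used in entanglement theory \cite{Jonathan}.

\vspace{0.1in}
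\textbf{Theorem 4.} {\it Let $C$ be a convex coherence monotone and $D$ a dual obeying (P2b). Every joint state of type $(p,s,q)$ satisfies
\begin{equation}
C(\rho_\tau)\leq1-D(\omega(\tau))\leq F(p,s,q). \tag{18}
\end{equation}

(a) Without failures and for $s\geq p_1$, $F(p,s,0)=f(\mu)$. Without errors, $F(p,1-q,q)=f(\beta)$.

(b) For every coherence measure, $1-F$ is the infimum of $D_C$ over the given type.

(c) For $\mathcal C_{l_1}$ and $\mathcal C_R$, every type contains a pure joint state with $C(\rho_\tau)=F$.

(d) For $\mathcal C_{Re}$, the two bounds in (a) are attained to within $2/\log d$ and $1/\log d$ respectively, that is, to within two bits and one bit.}
\vspace{0.1in}

\textbf{Proof.} Let $\Pi_0$ be the failure outcome and $\Pi_1,\ldots,\Pi_d$ the guesses. Put $x^k_i=\Tr(\Pi_k\omega_i)$, and let $\downarrow$ denote decreasing rearrangement. Define $b=(x^0)^\downarrow$ and $m=\sum_{k\geq1}(x^k)^\downarrow$. Then $m_1\geq\sum_{k\geq1}x^k_k\geq s$. Also $m+b\succ\sum_{k\geq0}x^k=p$, since sorting the summands can only increase the largest partial sums. So (15) holds.

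Now measure the detector, sort the labels, and remember only whether the measurement failed. By (P2a), (P2b) and $D(x)=1-f(x)$ for probability vectors, we get $D(\omega)\geq1-f(m)-f(b)$. With (7), this proves (18).

(a) By (F2) and (P2a), $x\succ y$ implies $f(x)\leq f(y)$. So it suffices to find a feasible vector that is majorized by all the others.

Let $q=0$. The vector $\mu$ is nonincreasing, and $\mu_j\leq p_j$ for $j\geq2$. Hence $\mu\succ p$, and $\mu$ is feasible. Let $m$ be feasible, and let $J$ be the largest index with $p_J\geq\theta$. For $k\geq J$, the $k$th partial sum of $\mu$ equals that of $p$, so it is at most that of $m$. The same inequality holds at $k=1$. On $1\leq k\leq J$ the partial sums of $\mu$ are affine in $k$, while those of $m$ are concave. Therefore $m\succ\mu$.

Let $s=1-q$. Then $m=(1-q)e$, and the last condition of (15) says that $\sum_{j>k}b_j\leq\sum_{j>k}p_j$ for all $k\geq1$. Thus $\beta$ is feasible. Let $J$ be the largest index with $p_J\geq\vartheta$. For $k\geq J$, the $k$th partial sum of $\beta$ is $q-\sum_{j>k}p_j$, which is at most that of any feasible $b$. Comparing affine and concave partial sums on $0\leq k\leq J$ gives $b\succ\beta$.

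(b) Take any feasible $(m,b)$. By (F2), $p=\sum_\pi\lambda_\pi\pi(m+b)$ for some probabilities $\lambda_\pi$. Define
\begin{equation}
\ket\Psi=\sum_\pi\sqrt{\lambda_\pi}\Big(\ket{\sqrt{\pi m}}\ket{\pi,1}+\ket{\sqrt{\pi b}}\ket{\pi,0}\Big), \tag{19}
\end{equation}
where the detector vectors are orthonormal. The path probabilities are $p$. Guess $\pi(1)$ on outcome $(\pi,1)$, and declare failure on $(\pi,0)$. This succeeds with probability $m_1$ and fails with probability $q$, so $\Psi$ has the required type. Dephasing the detector in this basis preserves the type, and (12) then gives $D_C=1-f(m)-f(b)$.

(c) For a state with nonnegative entries,
\[
(d-1)\,\mathcal C_{l_1}(\rho)=d\langle\sqrt u|\rho|\sqrt u\rangle-1.
\]
The right side is at most $(d-1)\mathcal C_R(\rho)$, as is seen by evaluating $\rho\leq(1+t)\delta$ on $\ket{\sqrt u}$. Since $\mathcal C_R\leq\mathcal C_{l_1}$ on all states \cite{Piani}, the two measures agree and are affine on states with nonnegative entries. The quanton state of (19) therefore has coherence $f(m)+f(b)$. Here $f(x)=\sum_{i\neq j}\sqrt{x_ix_j}/(d-1)$ is continuous, so the supremum (14) is attained.

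(d) Put $q=1-s$. If $q$ is $0$ or $1$, a perfect or a trivial detector attains the bound, so let $0<q<1$. Consider the joint state
\[
\sum_i\ket i\big(\sqrt{\beta_i}\ket0+\sqrt{p_i-\beta_i}\ket i\big).
\]
It has both types $(p,s,q)$ and $(p,s,0)$. Its quanton state is $\rho=\proj{\sqrt\beta}+s\delta$, with $\delta$ incoherent. Let $h$ be the binary entropy. The standard entropy bounds for a mixture give $H(p)\geq qH(\beta/q)+sS(\delta)$ and $S(\rho)\leq h(q)+sS(\delta)$. Hence
\[
H(p)-S(\rho)\geq qH(\beta/q)-h(q),
\]
which proves the claim without errors. If $s\geq p_1$, the vector $(\mu_2,\ldots,\mu_d,0)$ is a feasible $b$ in the error-free problem, so it majorizes $\beta$. This gives $H(\mu)\leq h(q)+qH(\beta/q)$, and therefore $H(p)-S(\rho)\geq H(\mu)-2h(q)$. $\square$
\vspace{0.1in}

For the $l_1$-norm, Theorem 4 determines the whole physical region at fixed $p$. Let $s$ be the \emph{optimal} probability of guessing the path. The possible pairs $(s,\mathcal C_{l_1})$ are exactly those with $p_1\leq s\leq1$ and
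\begin{equation}
0\leq\mathcal C_{l_1}\leq\frac{\big(\sqrt s+\sum_{j\geq2}\sqrt{\min\{p_j,\theta\}}\big)^2-1}{d-1}. \tag{20}
\end{equation}
Let $q$ be the \emph{least} failure probability of unambiguous discrimination. The possible pairs $(q,\mathcal C_{l_1})$ are exactly those with $0\leq q\leq1$ and
\begin{equation}
0\leq\mathcal C_{l_1}\leq\frac{1}{d-1}\sum_{i\neq j}\sqrt{\beta_i\beta_j}. \tag{21}
\end{equation}

To see this, note that the bound (20) strictly decreases with $s$. Indeed, by the proof of (a), raising $s$ raises $\mu$ in the majorization order, and $\sum_i\sqrt{x_i}$ is strictly Schur concave. The bound (21) strictly increases with $q$. So the extremal states (19) admit no better measurement than the one described. Partial dephasing of the quanton then yields every smaller value of $\mathcal C_{l_1}$ without changing the record. The same regions hold for $\mathcal C_R$.

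To compare with earlier work, drop the constraint $m+b\succ p$ from (15). For $q<1$ and $t=s/(1-q)\geq1/d$, this weakens (18) to
\begin{equation}
C\leq q+(1-q)f\Big(t,\frac{1-t}{d-1},\ldots,\frac{1-t}{d-1}\Big). \tag{22}
\end{equation}
For $\mathcal C_{l_1}$ and $q=0$, (22) is the bound of Bagan et al.\ \cite{Bagan18}. For $\mathcal C_{l_1}$ and $t=1$, it is the operational form $\mathcal C_{l_1}\leq q$ of the relation of Bera et al.\ \cite{Bera}. For $\mathcal C_{Re}$, it is the relation of \cite{Bagan20} with errors and failures.

For both measures $f$ is strictly Schur concave. Hence the two bounds in Theorem 4(a) are strictly stronger than (22) exactly when $p_d<(1-s)/(d-1)$ and $p_d<q/d$, respectively. The first is also strictly stronger than (6) whenever $s>p_1$.

\vspace{0.1in}
Example 1. Let $p=(40,40,1)/81$ and $s=64/81$, so that $\mu=(64,16,1)/81$. The upper bounds on $\mathcal C_{l_1}$ are
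\[
\begin{array}{ll}
(17+16\sqrt{34})/162\approx0.681 & \text{from \cite{Bagan18}},\\
(80+4\sqrt{40})/162\approx0.650 & \text{from \cite{BaiDu}},\\
44/81\approx0.543 & \text{from (20)}.
\end{array}
\]
A qubit detector attains the last value. Its vectors $v_1,v_2,v_3$ are $(8,4)$, $(4,8)$ and $(1,1)$, each divided by $9\sqrt2$.

The improvement can be arbitrarily large. Let $d=n^2$, let $p$ be uniform on $n$ of the paths, and let $s=1-1/n$. Both earlier bounds on $\sum_{i\neq j}|\rho_{ij}|$ are at least $n-1$, whereas (20) gives $3-4/n$. By continuity, the gap persists when the other paths have sufficiently small positive probabilities.

\vspace{0.1in}
Example 2. Put $N(\rho)=\sum_i\langle i|\rho^\alpha|i\rangle^{1/\alpha}$. Up to normalization, the Tsallis and R\'enyi coherences are $g(N)$ with
\[
g(N)=\frac{N^\alpha-1}{\alpha-1}\quad\text{and}\quad g(N)=\frac{\alpha\log N}{\alpha-1}.
\]
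They are convex coherence monotones for $\alpha\in(0,1)\cup(1,2]$ and $\alpha\in(0,1)$, respectively \cite{Rastegin,Shao}. These are the quantifiers that prompted the question in \cite{BaiDu}. Both have a dual obeying (P2b), and both satisfy (18).

Their known failure of (C2b) occurs already for SIOs when $d\geq3$. Take $\rho=(\proj++\proj3)/2$ with $\ket+=(\ket1+\ket2)/\sqrt2$, and measure $\{\proj3,I-\proj3\}$. The two outcomes have $N=1$ and $N=2^{1-1/\alpha}$, and $N(\rho)$ is their average. Since $g$ is strictly convex, the average coherence increases. By Theorem 2(c), neither quantifier has a convex dual.

\vspace{0.1in}
\textit{Discussions.} For pure joint states, coherence and path information are the same order read in opposite directions. This gives an interferometric meaning to two postulates of the resource theory. Convexity of coherence says that reading a detector creates no path information on average. Strong monotonicity says that mixing records creates none.

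The choice of SIOs is essential for Theorem 3. In suitable dimensions, some conversions of $\rho$ into $\sigma$ are possible by incoherent operations but not by SIOs \cite{Liu}. The pair $(\sigma,\omega^\rho)$ then satisfies the duality relation of every measure that is monotone under all incoherent operations. Yet it violates statement (i), by Theorem 1 and (F3). Quantifiers that are monotone only under a class smaller than the SIOs are not covered by our results.

Two problems remain open. For noncommuting mixed detector states, $D_C$ is in general given only by the variational formulas (8) and (9). Also, although (18) is sharp for every $D_C$, the coherence itself need not reach $F$. We have shown that it does for the $l_1$-norm and the robustness. For the relative entropy, Theorem 4(d) locates the maximum only to within two bits.

\end{document}
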